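\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,algorithm,algpseudocode,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\bm{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LPOPT}{\mathrm{LPOPT}}
\newcommand{\glo}{\underline{\gamma}}
\newcommand{\ghi}{\overline{\gamma}}

\title{Random Order Stochastic Matching without Rankability:\\ Attaining and Surpassing $1-1/e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online stochastic matching with probing and commitment, where the offline vertices are weighted and the online vertices of an unknown graph arrive in random order. Borodin, MacRury and Rakheja proved a competitive ratio of $1-1/e$ for \emph{rankable} stochastic graphs. They asked what is attainable without this assumption, and whether $1-1/e$ can be surpassed. We first attain $1-1/e$ for arbitrary edge probabilities and arbitrary substring-closed probing constraints. This guarantee holds against the configuration LP, where it is best possible, and for patience constraints it can be approached in polynomial time. We then show that, in the same generality, the competitive ratio against an optimum offline probing algorithm exceeds $1-1/e$ by an absolute constant.
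\end{abstract}

\section{Introduction}

In a stochastic probing problem, an algorithm learns whether an option is viable only by trying it, and a successful trial is binding. Matching problems of this kind model advertising and kidney exchange. Chen et al.~\cite{Chen} introduced the \emph{offline stochastic matching} problem, in which each edge exists with a known probability and each vertex has a \emph{patience} limiting its number of probes.

Mehta and Panigrahi \cite{MP} introduced an online version with unit patience and adversarial arrivals. Goyal and Udwani \cite{GU} attained $1-1/e$ in this model when the edge probabilities factor over their endpoints. For arbitrary probabilities, $1/2$ was only recently beaten: Udwani \cite{Udwani} proves $0.5915$ without weights and $0.5314$ with vertex weights. For general patience values, Brubach et al.~\cite{BGMS} showed that a greedy algorithm is $1/2$-competitive.

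Borodin, MacRury and Rakheja \cite{BMR} considered random arrivals and general probing constraints. Their ratio of $1/e$ for edge weights is asymptotically optimal. For vertex weights, they showed that the greedy algorithm attains $1-1/e$ on \emph{rankable} graphs \cite[Theorem 3.4]{BMR}. These are the graphs in which each online vertex has one ordering of its edges that yields its optimum probes, whichever offline vertices remain. Rankability holds for unit patience, but can already fail for patience two. Borodin and MacRury \cite{BM} added an asymptotic $1-1/e$ guarantee for vanishing probabilities. To our knowledge, $1/2$ is the best ratio in the literature for general patience values, and no ratio above $1-1/e$ was known even for unit patience with arbitrary probabilities. In contrast, when no probing is needed, Huang et al.~\cite{HTWZ} attain $0.6534$, a bound since improved by Peng and Tang \cite{PT}.

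\subsection{Preliminaries}

We use the model of \cite{BMR}. A \textbf{stochastic graph} $G=(U,V,E)$ has offline vertices $U$ with weights $w_u>0$, online vertices $V$, and edges $E=U\times V$. Each edge $e$ is \textbf{active} independently with probability $p_e$. Each $v\in V$ has a \textbf{probing constraint} $\C_v$, a family of strings of distinct edges at $v$. It is \textbf{substring-closed}, meaning that deleting entries from a string of $\C_v$ leaves a string of $\C_v$. We set $p_e=0$ if $e$ lies in no such string. A probe reveals whether an edge is active, and the probes at $v$ must form a string of $\C_v$. By \textbf{commitment}, a probed active edge joins the matching whenever both of its endpoints are unmatched.

An \textbf{online probing algorithm} initially knows $U$, the weights, and $n:=|V|$. In the \textbf{random order model (ROM)}, the vertices of $V$ arrive in uniformly random order. An arriving vertex reveals its edge probabilities and its constraint, and all of its probes are made before the next arrival. By sorting $n$ uniform samples, the algorithm may assume that the vertices have independent uniform \textbf{arrival times} $T_v\in[0,1]$. We write $S_t:=\{v:T_v\le t\}$, and use $S+v$ and $S-v$ for $S\cup\{v\}$ and $S\setminus\{v\}$.

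The \textbf{committal benchmark} is an optimum algorithm which knows $G$, but not the edge states, and may probe in any adaptive order subject to the constraints and to commitment. Its expected value is $\OPT(G)$.

For $\bm e\in\C_v$, let $q_u(\bm e)$ be the probability that $(u,v)$ is the first active edge of $\bm e$. Let $Q_v$ be the polytope of non-negative vectors dominated by a convex combination of the vectors $q(\bm e)\in[0,1]^U$. We denote by $\LPOPT(G)$ the value of
\begin{equation}\label{LP}\tag{LP}
\text{maximize } \sum_{u,v}w_uz_{u,v}\quad\text{subject to}\quad z_v\in Q_v\ \ \forall v\in V,\qquad \sum_{v}z_{u,v}\le1\ \ \forall u\in U.
\end{equation}
Every solution to the configuration LP of \cite{BMR} gives a solution to \ref{LP} of the same value, so our guarantees against \ref{LP} apply to that LP.

We may assume that the benchmark is deterministic and never probes an edge with a matched endpoint. Indeed, such a probe can be replaced by a coin flip, and the coins can then be fixed. Once the states of the edges not at $v$ are fixed, the benchmark follows one string $\bm e\in\C_v$ at $v$ until it finds an active edge, and so it matches $(u,v)$ with conditional probability $q_u(\bm e)$. Its matching probabilities are therefore feasible for \ref{LP}, and $\OPT(G)\le\LPOPT(G)$.

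\subsection{Our Results}

Our first result removes the rankability assumption.

\begin{theorem}\label{thm:LP}
There is a randomized online probing algorithm whose matching $\M$ satisfies
\[
\E[w(\M)]\ge\left(1-\frac1e\right)\LPOPT(G)
\]
in the ROM, for every vertex-weighted stochastic graph $G$ with substring-closed constraints. Moreover, for each fixed $\varepsilon>0$, a ratio of $1-1/e-\varepsilon$ is attainable in expected polynomial time, given an oracle which maximizes non-negative linear functions of $q(\bm e)$ over $\bm e\in\C_v$.
\end{theorem}

For patience constraints, the oracle is the polynomial time dynamic program of \cite{PGR,BGMS}.

\begin{remark}
The constant is best possible. If a single offline vertex of weight $1$ has $n$ edges of probability $1/n$, then \ref{LP} and the configuration LP have value $1$, whereas no algorithm obtains more than $1-(1-1/n)^n$.
\end{remark}

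This example does not limit what can be proven against the benchmark itself. Our second result answers the question from \cite{BMR} of whether $1-1/e$ is a barrier.

\begin{theorem}\label{thm:beyond}
There are an absolute constant $\varepsilon^*>0$ and a randomized online probing algorithm whose matching $\M$ satisfies
\[
\E[w(\M)]\ge\left(1-\frac1e+\varepsilon^*\right)\OPT(G)
\]
in the ROM, for every vertex-weighted stochastic graph $G$ with substring-closed constraints.
\end{theorem}

We do not compute $\varepsilon^*$, which is very small, and we make no efficiency claim for this algorithm. Unlike the greedy algorithm of \cite{BMR}, our algorithms are randomized and use the value of $n$.

Rankability ensures that an extra online vertex can only shrink the set of unmatched offline vertices. We do without any such monotonicity. Our algorithm is greedy with respect to discounted weights, where the discounts come from a concave program on the \emph{unordered} set of arrivals. A potential function then compares the executions with and without a given online vertex, however differently they behave. For Theorem~\ref{thm:beyond}, we show that if this analysis is nearly tight, then the algorithm can use the outcomes of its early probes to imitate the adaptivity of the benchmark.

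The charging scheme follows Devanur et al.~\cite{DJK} and \cite{BMR}, with time-dependent shares as in \cite{HTWZ}. Re-optimizing over the set of arrivals, so that the latest one is a uniformly random member, is due to Kesselheim et al.~\cite{KRTV}. Our discounts were motivated by algorithms which follow the posterior of an offline optimum \cite{TWW,KMPS}, although we use no prior.

\section{Attaining $1-1/e$}\label{sec:LP}

An arriving vertex $v$ \textbf{plays} $x\in Q_v$ as follows. It draws a string from a distribution whose mean vector $\bar q$ dominates $x$, and probes this string until an edge $(u,v)$ is active. It then \textbf{marks} $u$ with probability $x_u/\bar q_u$. Thus $u$ is marked with probability $x_u$, and a marked vertex is matched, either to $v$ or to an earlier arrival.

For $\gamma>0$, define
\[
N(\gamma):=\begin{cases}(1-\gamma)^2/2,&\gamma\le1,\\ (1-\gamma)^2/4,&\gamma\ge1,\end{cases}
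\qquad h(\gamma):=\frac{1-\gamma-N(\gamma)}{\gamma},\qquad f_t(\gamma):=e^{t-1}\bigl(1+t\,h(\gamma)\bigr).
\]
Here $h(\gamma)$ equals $(1/\gamma-\gamma)/2$ for $\gamma\le1$, and $(3/\gamma-2-\gamma)/4$ for $\gamma\ge1$. For $t\in(0,1]$, the \textbf{discount} $f_t$ is therefore strictly decreasing. Define $\glo_t$ and $\ghi_t$ by $f_t(\glo_t)=1$ and $f_t(\ghi_t)=0$. Then $0<\glo_t\le1<\ghi_t\le4/t$. Finally, let $\Theta_t(r):=\int_0^r\min\{1,f_t(\gamma)\}\,d\gamma$, which is concave.

The algorithm has parameters $0<\delta\le t_0\le1$. The choice of $t_0$ matters only in Section~\ref{sec:beyond}. It maintains a set $R_t\subseteq U$ of \textbf{live} vertices. Let $\nu_t(S)$ be the law of $R_t$ given $S_t=S$, and set
\[
\alpha_{u,t}(S):=\P[u\in R_t\mid S_t=S].
\]
These quantities average over the arrival times of $S$, and so depend only on $G[U\cup S]$.

A \textbf{plan} for $S$ assigns a vector $x_v(R)\in Q_v$ to each $v\in S$ and $R\subseteq U$. At times $t<t_0$, we only allow plans which do not depend on $R$ and satisfy $\sum_{v\in S}x_{u,v}\le1$ for all $u$. The \textbf{rate} of a plan at $u$ is
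\[
r_u(x):=\frac1{t\,\alpha_{u,t}(S)}\sum_{v\in S}\E_{R\sim\nu_t(S-v)}\bigl[\one_{[u\in R]}\,x_{u,v}(R)\bigr].
\]
For $t\ge\delta$, let $x^{t,S}$ be the allowed plan of least Euclidean norm among those maximizing
\begin{equation}\label{eq:program}
\sum_{u\in U}w_u\,\alpha_{u,t}(S)\,\Theta_t(r_u(x)).
\end{equation}
Put $r_{u,t}(S):=r_u(x^{t,S})$ and $\gamma_{u,t}(S):=\max\{r_{u,t}(S),\glo_t\}$. Since plans can be scaled down coordinatewise, $\gamma_{u,t}(S)\le\ghi_t$. Hence $f_t(\gamma_{u,t}(S))\in[0,1]$. For $t<\delta$, put $\gamma_{u,t}(S):=0$.

\begin{algorithm}[H]
\caption{Discounted-Greedy}\label{alg}
\begin{algorithmic}[1]
\Require $U$, $(w_u)_{u\in U}$, $n$, and parameters $\delta\le t_0$.
\State Set $R\leftarrow U$, and pass on all arrivals before time $\delta$.
\For{$t\in[\delta,1]$}
\If{a vertex $v$ arrives at time $t$}
\State Play $x_v^{t,S_t}(R)$, and remove the marked vertex (if any) from $R$.
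\EndIf
\State \textbf{Discard} each $u$ from $R$ independently at Poisson rate $\gamma_{u,t}(S_t)-r_{u,t}(S_t)$.
\EndFor
\State \Return the matching $\M$ formed by the probes.
\end{algorithmic}
\end{algorithm}

The first-order condition for \eqref{eq:program} says that every allowed plan $x'$ satisfies
\begin{equation}\label{eq:FOC}
\sum_uw_u\,f_t(\gamma_{u,t}(S))\,\alpha_{u,t}(S)\,\bigl(r_{u,t}(S)-r_u(x')\bigr)\ge0.
\end{equation}
In particular, after time $t_0$ an arrival probes greedily for the live vertices, using the weights $w_uf_t(\gamma_{u,t}(S_t))$.

\begin{lemma}\label{lem:survival}
Algorithm~\ref{alg} is well defined, and
\begin{equation}\label{eq:FK}
\alpha_{u,t}(S)=\E\left[\exp\left(-\int_0^t\gamma_{u,t'}(S_{t'})\,dt'\right)\,\middle|\,S_t=S\right].
\end{equation}
\end{lemma}

\begin{proof}
The quantity $t^{|S|}\alpha_{u,t}(S)$ is an integral over arrival times in $[0,t]^S$. Differentiating it gives one boundary term for each possible last arrival, together with a term for the discards. These combine to give
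\begin{equation}\label{eq:ODE}
\frac{d}{dt}\bigl(t^{|S|}\alpha_{u,t}(S)\bigr)=t^{|S|-1}\sum_{v\in S}\alpha_{u,t}(S-v)-\gamma_{u,t}(S)\,t^{|S|}\alpha_{u,t}(S).
\end{equation}
The right-hand side of \eqref{eq:FK} solves the same linear system and also equals $1$ at time $\delta$. This proves \eqref{eq:FK}.

To see that the definition is not circular, we induct on $|S|$. Suppose that the laws $\nu_t(S-v)$ have been constructed and are continuous in $t$. A differentiable concave function has the same gradient at all of its maximizers over a convex set. Thus $\gamma_{u,t}(S)$ does not depend on the maximizer chosen in \eqref{eq:program}. By the maximum theorem, it is a continuous function of $t$ and of the positive vector $(\alpha_{u,t}(S))_u$, on each of $[\delta,t_0)$ and $[t_0,1]$. Peano's theorem gives a solution to \eqref{eq:ODE}, which stays positive because $\gamma\le4/t$. Fix one such solution, depending only on $G[U\cup S]$. It determines the plans $x^{t,S}$ measurably in $t$, and these determine $\nu_t(S)$. The marginals of $\nu_t(S)$ agree with the chosen solution, since for these plans and discard rates both solve the same linear equation.
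\end{proof}

\subsection{Defining the Charging Scheme}

When we omit the arguments of $\alpha$, $r$ and $\gamma$, they are evaluated at $(u,t,S_t)$, and $f$ means $f_t(\gamma)$. The probability that $u$ is marked while live is $\int_\delta^1\E[r\alpha]\,dt$. Since $f=1$ whenever $r\ne\gamma$, we have $r=(1-f)\gamma+fr$. We charge the first part to $u$ and the second to the online vertices. Specifically, define
\[
A_u:=\int_\delta^1\E[(1-f)\gamma\alpha]\,dt\ \ge0,\qquad
B_{u,v}:=\int_\delta^1\E\bigl[f_t(\gamma_{u,t}(S_t+v))\,\one_{[u\in R_t]}\bigm|v\notin S_t\bigr]\,dt.
\]
Let $z$ be feasible for \ref{LP}, and let $\zeta_u:=\sum_vz_{u,v}$. The restriction of $z$ to any $S$ is an allowed plan, so by \eqref{eq:FOC},
\[
D_t:=\sum_uw_u\,\E\bigl[f\alpha\,(r-r_u(z))\bigr]\ge0.
\]
Since $\P[v\in S_t]=t$, we have $\int_\delta^1\E[f\alpha\,r_u(z)]\,dt=\sum_vz_{u,v}B_{u,v}$. Therefore
\begin{equation}\label{eq:master}
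\E[w(\M)]\ge\sum_{u,v}w_uz_{u,v}(A_u+B_{u,v})+\sum_uw_u(1-\zeta_u)A_u+\int_\delta^1D_t\,dt.
\end{equation}

\begin{lemma}\label{lem:dual}
For all $u\in U$ and $v\in V$, we have $A_u+B_{u,v}\ge1-e^{\delta-1}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:LP}]
By \eqref{eq:master} and Lemma~\ref{lem:dual}, Algorithm~\ref{alg} attains $(1-e^{\delta-1})\LPOPT(G)$. It remains to let $\delta\to0$. For fixed $U$, $w$ and $n$, a randomized algorithm is specified by a distribution over the finitely many possible next actions at each history. Algorithms thus form a compact product of simplices, and the value on any one graph depends continuously on finitely many coordinates. The sets of algorithms attaining $1-e^{\delta-1}$ on all graphs are closed, nested and non-empty, so they have a common member. The efficient version is given in Appendix~\ref{app}.
\end{proof}

\subsection{Proving Dual Feasibility: Lemma~\ref{lem:dual}}

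Fix $u$ and $v$. Given the arrival times of $V-v$, define $\gamma^-(t):=\gamma_{u,t}(S_t-v)$, $\gamma^+(t):=\gamma_{u,t}(S_t+v)$, and
\[
a(t):=\exp\left(-\int_0^t\gamma^-\right),\qquad b(t):=\frac1t\int_0^ta(t')\exp\left(-\int_{t'}^t\gamma^+\right)dt'.
\]
By \eqref{eq:FK}, the conditional expectations of $a(t)$ and $b(t)$ given $S_t-v$ are $\alpha_{u,t}(S_t-v)$ and $\alpha_{u,t}(S_t+v)$. We have $a(\delta)=b(\delta)=1$, and almost everywhere
\[
a'=-\gamma^-a,\qquad b'=(a-b)/t-\gamma^+b.
\]
Since $\gamma^\pm\le4/t$ and $a$ is non-increasing,
\begin{equation}\label{eq:ab}
a(t)/5\le b(t)\le\theta+a(\theta t)\le\theta+\theta^{-4}a(t)\qquad\text{for all }\theta\in(0,1].
\end{equation}
Also, $\int_\delta^1\E[\gamma\alpha]\,dt=\P[u\notin R_1]=1-\E[b(1)]$. Splitting $\E[f\gamma\alpha]$ according to whether $v\in S_t$, we obtain
\begin{equation}\label{eq:AB}
A_u+B_{u,v}=1-\E[b(1)]+\E\int_\delta^1\Lambda\,dt,
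\end{equation}
where $\Lambda:=af_t(\gamma^+)-(1-t)a\gamma^-f_t(\gamma^-)-tb\gamma^+f_t(\gamma^+)$.

We assume no relation between $\gamma^-$ and $\gamma^+$. Instead, we use the potential
\[
\Psi(t):=e^{t-1}\Bigl((1-t)^2a+t(2-t)b+t\kappa\,(\sqrt a-\sqrt b)^2\Bigr),\qquad
\kappa:=\begin{cases}(1-t)/t,&b\ge a,\\ 3(1-t)/2,&b<a.\end{cases}
\]
This is a continuously differentiable function of $(t,a,b)$, with $\Psi(\delta)=e^{\delta-1}$ and $\Psi(1)=b(1)$.

Write $s:=\sqrt{b/a}$ and $y^\pm:=1-\gamma^\pm$, and let $\kappa'$ be the $t$-derivative of the relevant branch of $\kappa$. Using $\gamma f_t(\gamma)=e^{t-1}(1-(1-t)(1-\gamma)-tN(\gamma))$ and the equations for $a'$ and $b'$, we compute
\begin{align*}
e^{1-t}\Lambda&=t(a-b)+(1-t)^2ay^-+t(1-t)by^++ta\bigl[h(\gamma^+)+(1-t)N(\gamma^-)+ts^2N(\gamma^+)\bigr],\\
e^{1-t}\Psi'&=t(a-b)+(1-t)^2ay^-+t(2-t)by^+\\
&\qquad+ta\Bigl[\kappa(1-s)y^-+\kappa s(s-1)y^++\Bigl(\kappa'-\frac{\kappa}{ts}\Bigr)(s-1)^2\Bigr].
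\end{align*}
Let $L(\gamma):=h(\gamma)-(1-\gamma)$. This equals $(1-\gamma)^2/(2\gamma)$ for $\gamma\le1$, and $3(1-\gamma)^2/(4\gamma)$ for $\gamma\ge1$. Subtracting the two expressions gives
\begin{equation}\label{eq:drift}
\Lambda-\Psi'=te^{t-1}a\,\Delta,\qquad \Delta:=\Delta^-+\Delta^++\Bigl(\frac\kappa{ts}-\kappa'\Bigr)(s-1)^2,
\end{equation}
where
\begin{align*}
\Delta^-&:=(1-t)N(\gamma^-)+\kappa(s-1)y^-,\\
\Delta^+&:=L(\gamma^+)+ts^2N(\gamma^+)-(s-1)\bigl(1+(1+\kappa)s\bigr)y^+.
\end{align*}

\begin{proposition}\label{prop:pointwise}
For all $t\in(0,1)$, $s\ge4/9$ and $\gamma^-,\gamma^+>0$, we have $\Delta\ge0$. If $t<1/2$, then equality holds only when $s=\gamma^-=\gamma^+=1$.
\end{proposition}

\begin{proof}
Both claims are clear when $s=1$.

\emph{Case 1: $s>1$.} Let $d:=(s-1)/t$. As $N(\gamma^-)\ge(y^-)^2/4$, we have $\Delta^-\ge-(1-t)d^2$, and so
\[
\Delta\ge\Delta^++\Bigl(t+\frac{1-t}s\Bigr)d^2.
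\]
If $\gamma^+\ge1$, then $\Delta^+\ge0$ and $\Delta>0$. Otherwise, write $y:=y^+\in(0,1)$. Note that $(s-1)(1+(1+\kappa)s)=(1+t)d+td^2$. For any $\lambda$, we have $L(\gamma^+)=y^2/(2(1-y))\ge\lambda dy-\lambda^2d^2(1-y)/2$. Hence
\begin{equation}\label{eq:quad}
\Delta\ge cd^2-\beta dy+\frac{ts^2}2y^2,\qquad c:=t+\frac{1-t}s-\frac{\lambda^2}2,\quad \beta:=1+t-\lambda+\Bigl(t-\frac{\lambda^2}2\Bigr)d.
\end{equation}

If $t\le1/2$, take $\lambda:=\sqrt{2t+(1-t)/s}$, so that $c=(1-t)/(2s)$. Put $\rho:=(1-t)(1-1/s)\in[0,1]$. Then $\lambda^2=1+t-\rho$, whence $\lambda\ge1-\rho$. It follows that $\beta=1+t-\lambda-\rho/(2t)\le t$. Minimizing over $y$ now gives
\[
\Delta\ge d^2\Bigl(\frac{1-t}{2s}-\frac t{2s^2}\Bigr)>0.
\]

If $t>1/2$, take $\lambda:=1$, so that $c>0$. With $\sigma:=s-1$,
\[
\beta^2=t^2+(2t-1)\sigma+\frac{(2t-1)^2}{4t^2}\sigma^2,\qquad 2ts^2c=t+2t^2\sigma+t(2t-1)\sigma^2.
\]
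Since $2t-1\le t^2$, each coefficient of the first polynomial is at most the corresponding coefficient of the second. The quadratic form in \eqref{eq:quad} is therefore non-negative.

\emph{Case 2: $4/9\le s<1$.} Let $\sigma:=1-s$, $\tau:=1-t$ and $\omega:=1/s\in[1,9/4]$. Now $\kappa=3\tau/2$. As $N(\gamma^-)=(y^-)^2/2$ for $y^-\ge0$, we have $\Delta^-\ge-\frac98\tau\sigma^2$. We claim that
\begin{equation}\label{eq:upper}
\Delta^+\ge-\sigma^2\Bigl(\frac34(1+\tau)^2+\frac{\beta^2}t\Bigr),\qquad \beta:=\frac{1+\omega+3\tau^2(\omega-1)}4.
\end{equation}
If $\gamma^+\le1$, then $\Delta^+\ge0$. Otherwise, let $y:=\gamma^+-1$, and apply $y^2/(1+y)\ge2\mu y-\mu^2(1+y)$ with $\mu:=(1+\tau)\sigma$. This gives
\[
\Delta^+\ge-\tfrac34(1+\tau)^2\sigma^2-\sigma s\beta\,y+\tfrac14ts^2y^2,
\]
and minimizing over $y$ proves \eqref{eq:upper}. Substituting both bounds into \eqref{eq:drift},
\[
\frac{t\Delta}{\sigma^2}\ge\frac34+\frac32\tau\Bigl(\omega-\frac94\Bigr)+\frac{15}8\tau^2+\frac34\tau^3-\beta^2.
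\]
The right-hand side is concave in $\omega$. At $\omega=1$, it equals $\frac12-\frac{15}8\tau(1-\tau)+\frac34\tau^3\ge\frac1{32}$. At $\omega=9/4$, it equals $(23+90\tau^2+192\tau^3-225\tau^4)/256>0$. Thus $\Delta>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
By \eqref{eq:AB} and \eqref{eq:drift},
\begin{equation}\label{eq:slack}
A_u+B_{u,v}=1-e^{\delta-1}+\E\int_\delta^1te^{t-1}a\,\Delta\,dt.
\end{equation}
By \eqref{eq:ab}, we have $s\ge1/\sqrt5>4/9$, so Proposition~\ref{prop:pointwise} applies.
\end{proof}

\begin{remark}
This section never uses the fact that an arrival marks at most one vertex. It therefore also gives $1-1/e$ for random order online welfare maximization with explicitly given weighted coverage valuations. Take $U$ to be the (agent, element) pairs, and let $Q_v$ be generated by the indicator vectors of the sets which item $v$ covers for the various agents. For comparison, the greedy algorithm is known to attain $(5-2\sqrt3)/3\approx0.512$ on a class containing these valuations \cite{BTW}.
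\end{remark}

\section{Surpassing $1-1/e$}\label{sec:beyond}

Call an edge \textbf{light} if $p_e\le0.99$. Call $G$ \textbf{light} if light edges contribute at least $0.01\cdot\OPT(G)$ to the expected weight of the benchmark.

\begin{proposition}\label{prop:light}
There are constants $t_0\in(0,1/8)$ and $\varepsilon_0\in(0,t_0/2)$ such that, for every $\delta\le\varepsilon_0$ and every light $G$, Algorithm~\ref{alg} attains $(1-1/e+\varepsilon_0)\OPT(G)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
Huang et al.~\cite{HTWZ} give a $0.6534$-competitive algorithm for classical vertex-weighted bipartite matching in the ROM. With probability $\varepsilon_0$, run their algorithm on the graph of non-light edges, and probe each edge it selects. Otherwise, run Algorithm~\ref{alg} with $\delta:=\varepsilon_0/1000$.

If $G$ is light, the ratio is at least $(1-\varepsilon_0)(1-1/e+\varepsilon_0)\ge1-1/e+\varepsilon_0/4$. If not, the non-light edges contain a matching of weight at least $0.99\cdot\OPT(G)$. The first option then has ratio at least $0.99^2\cdot0.6534>1-1/e+0.008$, and the second has ratio at least $1-1/e-\delta$. We may thus take $\varepsilon^*:=0.007\,\varepsilon_0$.
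\end{proof}

We prove Proposition~\ref{prop:light} by contradiction. Fix a small $t_0$, to be chosen at the end. If no $\varepsilon_0$ works, then there is a sequence of light graphs, with $\delta\to0$ and normalized so that $\OPT(G)=1$, for which $\E[w(\M)]\le1-1/e+o(1)$. All limits below are taken along this sequence with $t_0$ fixed. The constants in $O(\cdot)$ are absolute.

Let $z_{u,v}$ be the probability that the benchmark matches $(u,v)$. We use $\mathbf E$ for the expectation in which the pair $(u,v)$ is also random, drawn with probability $w_uz_{u,v}$. By \eqref{eq:master} and \eqref{eq:slack},
\begin{equation}\label{eq:tight}
\mathbf E\int_\delta^1ta\Delta\,dt=o(1),\qquad \mathbf E[(1-\zeta_u)A_u]=o(1),\qquad\int_\delta^1D_t\,dt=o(1).
\end{equation}
Our goal is to contradict the last of these.

\subsection{The Structure of Nearly Tight Instances}

\begin{lemma}\label{lem:stable}
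For each fixed $t\in(0,1/4]$, the quantities
\[
\int_t^{1/4}\bigl(|\gamma^--1|+|\gamma^+-1|\bigr),\qquad|a(t)-e^{-t}|,\qquad|b(t)-e^{-t}|,\qquad1-\zeta_u
\]
tend to $0$ in $\mathbf E$-expectation.
\end{lemma}

\begin{proof}
All four are bounded, so it suffices to prove convergence in probability. Fix small $c,\theta>0$. When $t\in[c,1/4]$ and $a\ge\theta$, the point $(t,s,\gamma^-,\gamma^+)$ lies in a fixed compact set on which $\Delta$ is continuous. By Proposition~\ref{prop:pointwise} and \eqref{eq:tight},
\begin{equation}\label{eq:local}
\mathbf E\int_c^{1/4}\one_{[a\ge\theta]}\bigl(|s-1|+|\gamma^--1|+|\gamma^+-1|\bigr)\,dt=o(1).
\end{equation}
When $a<\theta$, we have $b\le2\theta^{1/5}$ by \eqref{eq:ab}. As $\theta$ is arbitrary, it follows that $\mathbf E\int_c^{1/4}|a-b|\,dt=o(1)$.

We next show that $a(c)$ is usually large. Since $\gamma\le r+1$ and $\sum_uw_u\E[f\alpha\,r_u(z)]\le1$,
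\[
\mathbf E[\Lambda]\ge-\sum_uw_u\zeta_u\E[f\gamma\alpha]\ge-2-D_t.
\]
Integrating \eqref{eq:drift} and using \eqref{eq:tight} gives $\mathbf E[\Psi(t)]\ge1/e-2t-o(1)$, uniformly in $t$. On the other hand, $\Psi(t)\le e^{t-1}(a+2|a-b|)$. Averaging over $t\in[c,2c]$ yields $\mathbf E[a(c)]\ge1-O(c)-o(1)$.

If $a(c)\ge1/2$, then $a\ge c^4$ throughout $[c,1/4]$, and so \eqref{eq:local} applies on this whole interval. Letting $c\to0$ proves the claim about $\gamma^\pm$. The claims about $a$ and $b$ then follow from their definitions. Finally,
\[
A_u\ge\int_{1/8}^{1/4}(1-t)\,\E\bigl[a\gamma^-(1-f_t(\gamma^-))\bigr]\,dt,
\]
and the right-hand side converges in probability to a positive constant. By \eqref{eq:tight}, $\zeta_u\to1$.
\end{proof}

Call $u$ \textbf{good} if $\zeta_u\ge1/2$. For random variables $(X_u)_{u\in U}$, write $\langle X_u\rangle:=\sum_{u\text{ good}}w_u\E[X_u]$. By Lemma~\ref{lem:stable},
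\begin{equation}\label{eq:good}
\langle1\rangle\le2,\qquad\langle1-\zeta_u\rangle=o(1),\qquad\sum_{u\text{ not good}}w_u\zeta_u=o(1).
\end{equation}

Let $I:=[t_0/2,t_0)$. For $t\in I$, plans do not depend on $R$, and $\ell_{u,t}:=\sum_{v\in S_t}x^{t,S_t}_{u,v}\le1$. Say that $u$ is \textbf{regular} at time $t$ if $\alpha\ge1/2$ and $1/2\le\gamma\le3/2$ at $(u,t,S_t)$. Lemma~\ref{lem:stable} gives
\begin{equation}\label{eq:irregular}
\Bigl\langle\int_I\one_{[u\text{ is not regular at }t]}\,dt\Bigr\rangle=o(1).
\end{equation}
Suppose that $u$ is regular at $t\in I$. Then $r=\gamma$, because $\glo_t<1/2$. Moreover, \eqref{eq:ab} with $\theta=1/4$ shows that $\alpha_{u,t}(S_t-v)\ge2^{-10}$ for every $v\in S_t$. The definition of $r$ then gives
\begin{equation}\label{eq:load}
t/4\le\ell_{u,t}\le2^{11}t.
\end{equation}

For $v$ arriving during $I$, let $X_v$ be the vector it plays. This is determined by the arrival times. Summing over such arrivals, define
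\[
H_u:=\sum_vX_{u,v},\qquad H'_u:=\sum_vX_{u,v}\one_{[u\text{ is regular at }T_v]},\qquad \Pi_u:=\sum_{T_v<T_{v'}}X_{u,v}X_{u,v'}.
\]

\begin{lemma}\label{lem:moments}
We have $\langle H_u\rangle=O(t_0)+o(1)$ and $\langle \Pi_u+(H_u')^2\rangle=O(t_0^2)+o(1)$. Moreover, for any numbers $c_u\in[0,1]$, we have $\langle c_uH'_u\rangle\ge\langle c_u\rangle\,t_0/8-o(1)$.
\end{lemma}

\begin{proof}
Given $S_t$ and the arrival times after $t$, each member of $S_t$ has arrival density $1/t$ at time $t$. Thus $\E[H_u]=\int_I\E[\ell_{u,t}]\,dt/t$, and similarly for $H_u'$. The first and last claims follow from \eqref{eq:irregular} and \eqref{eq:load}.

For the same reason, $\E[\Pi_u]=\int_I\E[\ell_{u,t}H_u^{>t}]\,dt/t$, where $H^{>t}_u\le H_u$ is the contribution of the arrivals after $t$. As $\ell_{u,t}\le1$, we get $\E[H_u],\E[\Pi_u]\le1$, and so $\E[H_u^2]\le3$. The regular times contribute at most $2^{10}t_0\langle H_u\rangle$ to $\langle\Pi_u\rangle$. The other times contribute $o(1)$, by \eqref{eq:irregular} and Cauchy--Schwarz. Finally, $(H_u')^2\le2^{11}t_0H_u+2\Pi_u$.
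\end{proof}

\subsection{Extracting Adaptivity from the Benchmark}

The benchmark matches almost every good vertex, and it often uses light edges. It must therefore often probe a vertex again after a failure. The next lemma expresses this in terms of independent signs. Its proof uses random thresholds, as in \cite{MP}.

\begin{lemma}\label{lem:signs}
There are a set $W\subseteq V$, independent uniform signs $\phi=(\phi_u)_{u\in U}$, and vectors $z_v(\phi)\in Q_v$ for $v\notin W$, such that:
\begin{enumerate}
\item $\E[z_v(\phi)]=z_v$, and $\sum_{v\notin W}z_{u,v}(\phi)\le1$ for each $u$.
\item The numbers $c_{u,v}:=\E[\phi_uz_{u,v}(\phi)]$ are non-negative, and $c_u:=\sum_{v\notin W}c_{u,v}$ satisfies $\langle c_u\rangle\ge10^{-5}$, sufficiently far along the sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $W$, generate an execution of the benchmark as follows. Edges at vertices outside $W$ have their usual independent states. Each $u$ has an independent uniform $\xi_u\in[0,1]$. Let $\sigma^W_u$ be the product of $1-p_e$ over the inactive edges between $u$ and $W$ probed so far. The next probe of an edge $e$ between $u$ and $W$ is inactive if and only if $\xi_u\le\sigma_u^W(1-p_e)$. Until such a probe is active, $\xi_u$ is conditionally uniform on $[0,\sigma^W_u]$. The execution therefore has the correct law.

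Let $\phi_u:=1$ if $\xi_u\le1/2$, and $\phi_u:=-1$ otherwise. For $v\notin W$, let $z_{u,v}(\phi)$ be the probability, given $\phi$, of the event $M_{u,v}$ that $(u,v)$ is matched. The edges at $v$ are independent of all other randomness, so $z_v(\phi)\in Q_v$ by the argument in the preliminaries. The first property is immediate.

Given an execution in which $M_{u,v}$ occurs, $\phi_u$ has mean $\min\{1,1/\sigma_u^W-1\}\ge1-\sigma^W_u$, where we now use the final value of $\sigma_u^W$. Hence
\[
c_{u,v}\ge\E[\one_{M_{u,v}}(1-\sigma_u^W)]\ge0.
\]
The law of the execution does not depend on $W$. Let $\sigma_u:=\sigma_u^V$, and choose $W$ uniformly at random. The function $\theta\mapsto1-\prod_e(1-\theta p_e)$ is concave on $[0,1]$, so the average of $c_u$ over $W$ is at least
\begin{equation}\label{eq:cu}
\tfrac14\E\bigl[\one_{[u\text{ is matched}]}(1-\sigma_u)\bigr]\ge\tfrac14\bigl(\E[1-\sigma_u]-(1-\zeta_u)\bigr).
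\end{equation}

Consider a probe to an edge $e$ at $u$, made when the running value of $\sigma_u$ is $\sigma$. It increases $1-\sigma_u$ by $\sigma p_e(1-p_e)$ in expectation, and it matches $u$ with probability $p_e$. If $F_u$ is the event that $u$ is matched by a light edge, then summing over the probes gives
\[
\E[1-\sigma_u]\ge0.01\,\E[\sigma_u\one_{F_u}]\ge0.01\bigl(\P[F_u]-\E[1-\sigma_u]\bigr).
\]
Thus $\E[1-\sigma_u]\ge\P[F_u]/101$. Since $G$ is light, \eqref{eq:good} and \eqref{eq:cu} show that some $W$ has $\langle c_u\rangle\ge0.01/404-o(1)$.
\end{proof}

\subsection{Coupling the Algorithm with the Benchmark: Proposition~\ref{prop:light}}

We now correlate $\phi$ with the marks made during $I$, without changing the law of the algorithm. The use of two candidates is similar in spirit to online correlated selection \cite{FHTZ}, but here it occurs only in the analysis.

Let $\phi$ be independent of the arrival times $T$. Given $T$, each $v$ arriving during $I$ draws two independent \textbf{candidates} $C_v,C_v'\in U\cup\{\emptyset\}$, each equal to $u$ with probability $X_{u,v}$. We say that $v$ \textbf{reads} $u$ if $C_v=u$, the vertex $u$ is regular at $T_v$, and no earlier arrival has read $u$. In this case, $v$ marks $C_v$ if $\phi_u=-1$, and marks $C'_v$ if $\phi_u=1$. If $v$ reads nothing, it chooses between its candidates with a fresh fair coin. All remaining randomness of the algorithm is drawn independently of $\phi$.

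No sign is read twice. Given the candidates, the choices are therefore independent fair coins, and the marks have their correct joint law.

Let $J:=[t_0,t_0+t_0^3]$. For $t\in J$, define
\[
Y_{u,t}:=\sum_{v\notin W\cup S_t}\bigl(z_{u,v}(\phi)-z_{u,v}\bigr).
\]
Then $|Y_{u,t}|\le1$ and $\E[Y_{u,t}\mid T]=0$.

\begin{lemma}\label{lem:gain}
Uniformly for $t\in J$, we have $\langle\one_{[u\in R_t]}Y_{u,t}\rangle\ge10^{-5}t_0/16-O(t_0^{3/2})-o(1)$.
\end{lemma}

\begin{proof}
Fix $u$ and $t$, and write $Y:=Y_{u,t}$. As $\gamma\le4/t_0$ on $J$, we have $\P[u\in R_{t_0}\setminus R_t]\le4t_0^2$. We may thus replace $R_t$ by $R_{t_0}$.

Let $O_u$ be the event that $u$ is not marked before $t_0/2$ and its discard clock does not ring before $t_0$. Given $T$, this event is independent of $\phi$, the candidates and the coins. Let $K$ be the number of marks on $u$ during $I$. Then $u\in R_{t_0}$ if and only if $O_u$ occurs and $K=0$. Since $|\one_{[K=0]}-(1-K)|\le\binom K2$,
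\begin{equation}\label{eq:linearize}
\E[\one_{[u\in R_{t_0}]}Y\mid T]\ge-\P[O_u\mid T]\,\E[KY\mid T]-\Pi_u.
\end{equation}

For $u'\in U$, let $y_{u'}:=\E[\phi_{u'}Y\mid T]$ and $\pi_{v,u'}:=\P[v\text{ reads }u'\mid T]$. If $v$ reads $u'$, then the indicator that it marks $u$ is
\[
\one_{[u'=u]}\frac{1-\phi_{u'}}2+\one_{[C_v'=u]}\frac{1+\phi_{u'}}2.
\]
Which signs are read depends only on $T$ and the first candidates. Therefore
\begin{equation}\label{eq:cov}
-\E[KY\mid T]=\frac{y_u}2\sum_v\pi_{v,u}-\frac12\sum_vX_{u,v}\sum_{u'}\pi_{v,u'}y_{u'}.
\end{equation}
Bessel's inequality gives $\sum_{u'}y_{u'}^2\le1$. Also, $\sum_{u'}\pi_{v,u'}\le1$, and $\pi_{v,u'}\le2^{11}t_0$ by \eqref{eq:load}. By Cauchy--Schwarz, the last term of \eqref{eq:cov} has absolute value $O(\sqrt{t_0})H_u$.

For the first term, $y_u=\sum_{v\notin W\cup S_t}c_{u,v}\in[0,c_u]$. Moreover, $\sum_v\pi_{v,u}$ is the probability that $u$ is read, which is at least $H'_u-\Pi_u$ by inclusion-exclusion. Combining these bounds with \eqref{eq:linearize} and Lemma~\ref{lem:moments},
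\[
\langle\one_{[u\in R_t]}Y_{u,t}\rangle\ge\tfrac12\langle\one_{O_u}y_uH_u'\rangle-O(t_0^{3/2})-o(1).
\]

It remains to replace $\one_{O_u}y_u$ by $c_u$. We have $\E[c_u-y_u]=tc_u\le2t_0$. By Lemma~\ref{lem:stable}, $\langle1-\one_{O_u}\rangle\le\langle\one_{[u\notin R_{t_0}]}\rangle\le2t_0+o(1)$. As $c_u-\one_{O_u}y_u\in[0,1]$, it follows that $\langle(c_u-\one_{O_u}y_u)^2\rangle=O(t_0)+o(1)$. By Cauchy--Schwarz and Lemmas~\ref{lem:moments} and~\ref{lem:signs},
\[
\langle\one_{O_u}y_uH'_u\rangle\ge\langle c_uH_u'\rangle-O(t_0^{3/2})-o(1)\ge10^{-5}t_0/8-O(t_0^{3/2})-o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:light}]
At times $t\in J$, plans may depend on $R$. Define a plan $x'$ for $S$ by $x'_v(R):=z_v$ for $v\in W$, and
\[
x'_v(R):=\E[z_v(\phi)\mid S_t=S-v,\ R_t=R]\in Q_v\qquad\text{for }v\notin W.
\]
If the conditioning event is null, use $z_v$. Applying \eqref{eq:FOC} to $x'$ gives
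\[
D_t\ge\sum_uw_u\sum_{v\notin W}\E\Bigl[f_t(\gamma_{u,t}(S_t+v))\,\one_{[u\in R_t]}\bigl(z_{u,v}(\phi)-z_{u,v}\bigr)\Bigm|v\notin S_t\Bigr].
\]
Since $\phi$ is independent of $T$, replacing the discount by $f_t(1)=e^{t-1}$ changes the right-hand side by at most $2\,\mathbf E|f_t(\gamma^+)-f_t(1)|$. The integral of this error over $J$ is $o(1)$, by Lemma~\ref{lem:stable}. The vertices which are not good contribute $o(1)$, by \eqref{eq:good}. Hence
\[
\int_JD_t\,dt\ge\int_J\frac{e^{t-1}}{1-t}\,\langle\one_{[u\in R_t]}Y_{u,t}\rangle\,dt-o(1).
\]
The implied constant in Lemma~\ref{lem:gain} is absolute. For a sufficiently small $t_0$, the right-hand side is therefore bounded away from $0$ along the sequence. This contradicts \eqref{eq:tight}.
\end{proof}

\section{Conclusion and Open Problems}

For vertex weights and random arrivals, the optimum ratio against the configuration LP is exactly $1-1/e$, with no assumption on the probabilities or the substring-closed constraints. The optimum ratio against the committal benchmark is strictly larger. Several questions remain.
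\begin{itemize}
\item What is the optimum ratio against the committal benchmark? We have not determined it, and the problem contains classical random order matching as a special case. A substantial explicit improvement on $1-1/e$, or an efficient one, would already be of interest.
\item Can $1-1/e$ be attained on all stochastic graphs deterministically, or without knowing $n$? Our results do not decide whether the undiscounted greedy algorithm of \cite{BMR} attains it.
\item Is there an implementation of Theorem~\ref{thm:LP} whose running time is polynomial in $1/\varepsilon$?
\end{itemize}

\appendix
\section{An Efficient Implementation}\label{app}

We prove the second part of Theorem~\ref{thm:LP}. Fix a sufficiently small $\delta$, and let $\eta:=\delta^3$. We use plans which do not depend on $R$, and estimate $\alpha$ by simulating the algorithm with a time lag of $\eta$.

\paragraph{The algorithm.} For $t\ge\delta$, the randomized procedure $\textsc{Plan}(t,S)$ first shuffles $S$, so that its output does not depend on the order of arrival. It then performs two steps.
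\begin{enumerate}
\item For $S'=S$ and for each $S'=S-v$, repeat the following $m=O_\delta(\log(2n|U|))$ times. Give the vertices of $S'$ independent uniform times in $[0,t]$, and simulate the algorithm until time $t-\eta$. Let $\hat\alpha_u(S')$ be the fraction of runs in which $u$ is live, rounded up to $\delta^5/2$ if it is smaller.
\item For $x\in\prod_{v\in S}Q_v$, let $\hat r_u(x):=\sum_vx_{u,v}\hat\alpha_u(S-v)/(t\hat\alpha_u(S))$. Approximately maximize \eqref{eq:program} with these estimates, and with $\Theta_t'$ clipped to $[0,1]$. Scale down the entries at each $u$ so that $\hat r_u\le\ghi_t$, which changes neither the gradient nor the duality gap. Return $x$, $\hat r$, and $\hat\gamma_u:=\max\{\hat r_u,\glo_t\}$.
\end{enumerate}
When $v$ arrives at time $t\ge\delta$, the algorithm calls $\textsc{Plan}(t,S_t)$ and plays $x_v$. At each ring after time $\delta$ of a Poisson clock of rate $1$, it calls $\textsc{Plan}(t,S_t)$ and discards each $u$ with probability $\hat\gamma_u-\hat r_u\le1$. All calls use fresh randomness.

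For the second step we use the Frank--Wolfe method. For an objective with curvature constant $C$, one of the first $k$ iterates has duality gap $O(C/k)$ \cite[Theorem 2]{Jaggi}. Each iteration makes one oracle call for each $v\in S$. We have $\sum_vx_{u,v}\le n$ and $\sum_{u,v}w_ux_{u,v}\le n\,\LPOPT(G)$, so $C=O_\delta(n^2)\,\LPOPT(G)$. Thus $O_\delta(n^2)$ iterations give a gap of at most $\eta\,\LPOPT(G)$.

The recursion has depth at most $1/\eta+1$, and each call makes polynomially many direct calls in expectation. The expected running time is therefore polynomial for fixed $\delta$.

\paragraph{Accuracy of the estimates.} Let $\alpha$ denote the true probabilities for this algorithm. They satisfy \eqref{eq:ODE}, and hence \eqref{eq:FK}, with
\[
\gamma_{u,t}(S):=\E\Bigl[\sum_{v\in S}\frac{x_{u,v}\,\alpha_{u,t}(S-v)}{t\,\alpha_{u,t}(S)}+\hat\gamma_u-\hat r_u\Bigr],
\]
where the expectation is over one call. Let $\bar\alpha_{u,t}(S):=\P[u\in R_{t-\eta}\mid S_t=S]$ be the quantity estimated in the first step. We claim that always
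\begin{equation}\label{eq:boot}
\alpha\ge\delta^5\qquad\text{and}\qquad1\le\bar\alpha/\alpha\le e^{5\eta/\delta}.
\end{equation}
Suppose that \eqref{eq:boot} holds at time $t$ for all $u$ and $S$. By Hoeffding's inequality and a suitable choice of $m$, all estimates in a call satisfy $\hat\alpha=(1\pm O(\eta/\delta))\alpha$, except with probability $\eta\delta^5/n$. We call this event \emph{success}. It follows that
\begin{equation}\label{eq:approx}
\gamma\le4.05/t\qquad\text{and}\qquad\gamma=\E[\hat\gamma]\pm O(\eta/\delta^2).
\end{equation}
Conversely, if $\gamma\le4.05/t$ up to some time, then \eqref{eq:FK} gives $\alpha\ge\delta^{4.05}$ and $\bar\alpha/\alpha\le e^{4.05\eta/\delta}$ at that time. Since $\alpha$ and $\bar\alpha$ are continuous in $t$, the bounds \eqref{eq:boot} never fail.

\paragraph{The guarantee.} Define $a$ and $b$ from the true rates $\gamma$. By \eqref{eq:approx}, $b\ge a/5.05$, so we still have $s\ge4/9$. Define $A_u$ and $B_{u,v}$ with $\hat\gamma$ in place of $\gamma$, counting only successful calls.

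The derivative $\Psi'$ is affine in $(\gamma^-,\gamma^+)$, with coefficients bounded by an absolute constant. We may therefore apply Proposition~\ref{prop:pointwise} to $(\hat\gamma^-,\hat\gamma^+)$, average over the two calls, and use \eqref{eq:approx}. As in the proof of Lemma~\ref{lem:dual}, this gives
\[
A_u+B_{u,v}\ge1-e^{\delta-1}-O(\eta/\delta^2).
\]
On a successful call, the rate at which $u$ is marked while live is at least $(1-O(\eta/\delta))\,\hat r_u\alpha_{u,t}(S)$. We also have $\hat r=(1-f_t(\hat\gamma))\hat\gamma+f_t(\hat\gamma)\hat r$, and \eqref{eq:FOC} holds for the estimates up to an additive $\eta\,\LPOPT(G)$. The derivation of \eqref{eq:master}, with $z$ optimum for \ref{LP}, now yields
\[
\E[w(\M)]\ge\bigl(1-O(\eta/\delta)\bigr)\sum_{u,v}w_uz_{u,v}(A_u+B_{u,v})-\eta\,\LPOPT(G)\ge\bigl(1-1/e-O(\delta)\bigr)\LPOPT(G).
\]
Taking $\delta$ to be a sufficiently small multiple of $\varepsilon$ completes the proof. \qed

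\end{document}
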